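# Existence and reach of the ground state fidelity per lattice site

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state fidelity per lattice site has a thermodynamic limit for a class of interacting quantum ferromagnets in any dimension, with no assumption on the spectral gap. A vertex model of size-independent bond dimension approximates it with an explicit error. For the quantum Ising model, we show that the fidelity per site is continuous off the first order line, critical point included, that it jumps across this line, and that it bifurcates exactly at the critical field. We also show that it cannot detect every transition. There are local three-dimensional Hamiltonians with a symmetry-breaking or a topological transition whose fidelity per site is exactly that of free spins.

---

A quantum phase transition (QPT) is traditionally located by means of an order parameter [1]. The fidelity approach replaces the order parameter by the overlap of two ground states [2]. Since this overlap is exponentially small in the volume, the natural quantity is the fidelity per lattice site $d$ [3].

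Zhou, Orús and Vidal [4] used tensor networks (TNs) to write the overlap as the partition function of a classical vertex model. They computed $d$ for the two-dimensional quantum Ising model with projected entangled-pair states (PEPS), and asked whether the scheme extends to topological order. Later simulations found that $d$ bifurcates at symmetry-breaking transitions [5]. Exact results exist for free fermions and matrix product states [6], and several solvable topological transitions do produce singularities [7]. The overlap has also been studied as a boundary free energy [8].

The mapping of Ref. [4] does not by itself show that $d$ exists. The exact tensors depend on the lattice size and have unbounded bond dimension, and a small variational energy error does not control an exponentially small overlap. To our knowledge, neither the limit nor its TN approximation has been justified at a non-solvable critical point. The closest rigorous work concerns surface free energies of classical ferromagnets [9–11], from which we borrow.

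This Letter contains three results. Theorem 1 establishes the limit and its TN approximation for all attractive transverse-field models, wherever the energy density is differentiable in the parallel field. Theorem 2 derives the phase diagram of the quantum Ising model from $d$ in every dimension. Theorem 3 shows that $d$ can miss a QPT entirely, so the question of Ref. [4] has a negative answer in general.

***Generalities.*** Let $\Lambda\subset\mathbb Z^D$ be a cube of $N=L^D$ sites, with open or periodic boundaries. We write $s\in\{\pm1\}^\Lambda$ for a $\sigma^z$ configuration, $+$ and $-$ for the two uniform ones, and $M(s)=\sum_xs_x$. Consider

$$H=-\lambda\sum_x\sigma^x_x+V(\sigma^z),\qquad V=U-\epsilon M,\qquad\lambda>0. \tag{1}$$

Here $U$ is the sum of all translates in $\Lambda$ of a function $u$ of finitely many spins. We assume that $u$ is *attractive*:

$$u(s\vee s')+u(s\wedge s')\le u(s)+u(s'),$$

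where $\vee$ and $\wedge$ are the sitewise maximum and minimum. This covers all finite-range ferromagnetic pair interactions, and multi-spin terms such as $-\prod_{x\in X}(1+s_x)$. Constants $C$ depend only on $D$, on $u$, and on a compact set containing the control parameters $p=(\lambda,\epsilon)$.

By the Perron–Frobenius theorem, the normalized ground state $\psi_p$ is unique and positive. Its energy is $N[e(\lambda,\epsilon)+O(1/L)]$, with $e$ concave in $\epsilon$. Put

$$\omega_p(\eta)=\frac{2e(\lambda,\epsilon)-e(\lambda,\epsilon+\eta)-e(\lambda,\epsilon-\eta)}{\eta},\qquad0<\eta\le1 .$$

We call $p$ *regular* if $e$ is differentiable in $\epsilon$ there, that is, if $\omega_p(\eta)\to0$ as $\eta\to0$. For each $\lambda$, all but countably many $\epsilon$ are regular. Finally, let $F=\langle\psi_{p_1}|\psi_{p_2}\rangle$, $d_N=F^{1/N}$ and $\omega=\omega_{p_1}+\omega_{p_2}$.

**Theorem 1.** *Let $p_1,p_2$ be regular.*

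*(a) The limit $d(p_1,p_2)=\lim_{L\to\infty}d_N$ exists and is the same for open and periodic boundaries. For $L\ge4$ and $0<\eta\le1$,*

$$|\ln d_N-\ln d|\le C\Big[\omega(\eta)+\frac1{\eta\sqrt L}\Big]. \tag{2}$$

*(b) As $(q_1,q_2)\to(p_1,p_2)$, both $\limsup_L d_N(q_1,q_2)$ and $\liminf_L d_N(q_1,q_2)$ tend to $d(p_1,p_2)$.*

*(c) Let $n$ be an integer, $n\ge T\ge2$ and $a=T/n$. The states $(e^{a\lambda\sum\sigma^x}e^{-aV})^n|+\rangle$ are PEPS with site-independent tensors and bond dimension $e^{O(n)}$, equal to $2^n$ for nearest-neighbor $u$. Their fidelity per site $d_{T,n}$ exists and obeys*

$$|\ln d_{T,n}-\ln d|\le C\Big[\omega(\eta)+\frac1{\eta T}+\frac{T^2}n\Big]. \tag{3}$$

***Mapping onto a vertex lattice model of finite depth.*** The main step is to replace the ground state by a finite imaginary-time evolution, with control over every amplitude.

The kernel $K_T(s,s')=\langle s|e^{-TH}|s'\rangle$ is an integral over paths from $s$ to $s'$ made of single spin flips. A path with $\nu$ flips has weight $\lambda^\nu\exp(-\int_0^TV\,dt)$. We use three properties.

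(i) If $V$ changes by at most $v$ in every configuration, then each $\ln K_T(s,s')$ changes by at most $vT$. This follows from the path weights.

(ii) There is $\gamma\le C$ such that, for $T\ge1$, flipping one spin of $s$ or $s'$ changes $\ln K_T(s,s')$ by at most $\gamma$. For $T=1$, delete the terms of $V$ containing that spin, using (i). The spin then decouples, with matrix elements $\cosh\lambda$ and $\sinh\lambda$. For $T>1$, use $K_T=K_1K_{T-1}=K_{T-1}K_1$.

(iii) Given the end points $s,b$, the configuration $c$ at time $t$ has the law $K_t(s,c)K_{T-t}(c,b)/K_T(s,b)$. Its averages $\langle\cdot\rangle^{s,b}_t$ of increasing functions increase with $s$ and $b$. Indeed, the kernels of $e^{a\lambda\sigma^x}$ and $e^{-aV}$ satisfy $g(y\vee y')g(y\wedge y')\ge g(y)g(y')$. This property survives products, partial sums and limits, so $K_t$ has it by the Trotter formula. Holley's inequality gives the claim [12].

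Now consider Birkhoff's projective diameter [13],

$$\Delta_T=\max_{s,s',b,b'}\ln\frac{K_T(s,b)K_T(s',b')}{K_T(s',b)K_T(s,b')} .$$

It is extensive, so the associated contraction ratio $\tanh(\Delta_T/4)$ is exponentially close to one. What we need, however, is only that $\Delta_T/N$ be small.

Fix $1\le t<T$ and let $f(c)=\ln[K_t(s,c)/K_t(s',c)]$. Then

$$\frac{K_T(s',b)}{K_T(s,b)}=\langle e^{-f}\rangle_t^{s,b},\qquad\frac{K_T(s,b')}{K_T(s',b')}=\langle e^{f}\rangle_t^{s',b'}.$$

By Jensen's inequality, the logarithm in $\Delta_T$ is at most $\langle f\rangle_t^{s,b}-\langle f\rangle_t^{s',b'}$. By (ii), both $\gamma M+f$ and $\gamma M-f$ are increasing. Hence (iii) gives

$$\langle\gamma M+f\rangle_t^{s,b}+\langle\gamma M-f\rangle_t^{s',b'}\le2\gamma\langle M\rangle_t^{+,+}.$$

Every average of $M$ is at least $\langle M\rangle_t^{-,-}$, so

$$\Delta_T\le2\gamma\big[\langle M\rangle_t^{+,+}-\langle M\rangle_t^{-,-}\big]. \tag{4}$$

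The bracket is nonnegative for all $t\in[0,T]$. Integrating, we obtain

$$(T-1)\Delta_T\le2\gamma\big[\partial_\epsilon\ln K_T(+,+)-\partial_\epsilon\ln K_T(-,-)\big].$$

By (ii), any two entries of $K_T$ agree within a factor $e^{2\gamma N}$. The largest eigenvalue of $K_T$ lies between its smallest and largest row sums. Therefore

$$|\ln K_T(s,s')+TNe|\le CN(1+T/L). \tag{5}$$

Each $\ln K_T(s,s')$ is convex in $\epsilon$. We bound the first derivative above by a forward difference of step $\eta$, and the second one below by a backward difference. With Eq. (5), this yields for $T\ge2$

$$\frac{\Delta_T}N\le C\Big[\omega_p(\eta)+\frac1\eta\Big(\frac1T+\frac1L\Big)\Big]. \tag{6}$$

Let $\phi$ be the normalized vector proportional to $K_T|+\rangle$. Since $\psi\propto K_T\psi$ with $\psi>0$, the definition of $\Delta_T$ gives $\phi(s)\psi(s')\le e^{\Delta_T}\phi(s')\psi(s)$. Both vectors have unit norm, so $\phi/\psi$ is at least one somewhere and at most one somewhere. Thus

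$$e^{-\Delta_T}\le\phi(s)/\psi(s)\le e^{\Delta_T}\quad\text{for every }s. \tag{7}$$

This is the control that a variational energy does not provide. It holds equally with any nonzero, nonnegative starting vector in place of $|+\rangle$. The error can also be bounded a posteriori from two magnetizations through Eq. (4). A bound on a surface tension by a magnetization is known for the classical Ising model [10], and Eq. (4) is similar in spirit.

***Fidelity per lattice site from tensor network representations.*** We now prove Theorem 1. All amplitudes are positive, so Eq. (7) implies

$$\Big|\ln F-\ln\frac{Z_{12}}{\sqrt{Z_{11}Z_{22}}}\Big|\le\Delta_T(p_1)+\Delta_T(p_2),$$

where $Z_{ij}=\langle+|e^{-TH(p_i)}e^{-TH(p_j)}|+\rangle$.

Cut $\Lambda$ into open cubes of side $\ell$ and a remainder of $O(N\ell/L)$ sites. By (i),

$$\big|N^{-1}\ln Z_{ij}(L)-\ell^{-D}\ln Z_{ij}^{\rm open}(\ell)\big|\le CT(1/\ell+\ell/L).$$

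Letting $L\to\infty$ and then $\ell\to\infty$ shows that $N^{-1}\ln Z_{ij}$ converges. The same estimate shows that the finite-size error is at most $CT/L$ for open boundaries, and by (i) also for periodic ones. The resulting fidelity per site $d_T$ is continuous in $(p_1,p_2)$, as a locally uniform limit of continuous functions. Together with Eq. (6), we have for *arbitrary* $p_1,p_2$

$$|\ln d_N-\ln d_T|\le C\Big[\omega(\eta)+\frac1\eta\Big(\frac1T+\frac1L\Big)+\frac TL\Big]. \tag{8}$$

At regular points, the limits $L\to\infty$, $T\to\infty$ and $\eta\to0$, taken in this order, show that $d_N$ converges. The choice $T=\sqrt L$ gives Eq. (2). Part (b) follows from Eq. (8), because $d_T$ and $\omega(\eta)$ are continuous in the parameters at fixed $T$ and $\eta$.

For part (c), each of the $n$ layers only passes $\sigma^z$ values between nearby sites, which gives the stated bond dimension. The Trotter product has the same path representation as $K_T$, except that $V$ is held fixed during each time step. Each flip therefore alters the weight by a factor between $e^{-Ca}$ and $e^{Ca}$. Entry by entry, the product lies between the kernels $K_T$ with transverse fields $\lambda e^{-Ca}$ and $\lambda e^{Ca}$.

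Now $\ln K_T$ is convex in $\ln\lambda$, and Eq. (5) bounds its modulus by $CNT$. It is thus Lipschitz in $\ln\lambda$ with constant $CNT$, and the logarithm of each amplitude changes by at most $CNTa$. The cutting argument applies unchanged to the Trotter product. Equation (3) now follows from Eq. (8). ∎

***Example: the quantum Ising model with transverse and parallel fields.*** Take $U=-J\sum_{\langle xy\rangle}s_xs_y$ with $J=1$, in any $D\ge1$. For $\epsilon>0$, let $m_\Lambda$ be the ground state magnetization per site on the torus and $m(\lambda,\epsilon)$ its infinite-volume limit. Set $m(\lambda,0)=m(\lambda,0^+)$. We use the following known facts.

- The Griffiths, Griffiths–Hurst–Sherman (GHS) and Fortuin–Kasteleyn–Ginibre (FKG) inequalities hold for the path integral. In particular, $e$ is differentiable at $\epsilon\ne0$, and [14]
$$\partial_\epsilon m_\Lambda\le m_\Lambda/\epsilon,\qquad\partial_Jm_\Lambda\le2D\,m_\Lambda\,\partial_\epsilon m_\Lambda. \tag{9}$$
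- There is $\lambda_c\in(0,\infty)$ with $m(\lambda,0)>0$ for $\lambda<\lambda_c$ and $m(\lambda,0)=0$ for $\lambda>\lambda_c$. Moreover, $m(\lambda_c,\epsilon)\ge c\,\epsilon^{1/3}$ for small $\epsilon$, with $c>0$ [14].
- $m(\lambda_c,0)=0$ [15].

The non-regular points therefore form the line $\mathcal C=\{\epsilon=0,\ 0<\lambda<\lambda_c\}$. Theorem 1 applies everywhere else, *including the critical point*. For $\epsilon_1,\epsilon_2>0$, define $d_\pm=d\big((\lambda_1,\epsilon_1),(\lambda_2,\pm\epsilon_2)\big)$.

**Theorem 2.** *(a) With open boundaries, $d$ exists for all pairs of points, including those on $\mathcal C$.*

*(b) The function $d_+$ is real analytic in $(\epsilon_1,\epsilon_2)\in(0,\infty)^2$. Both $d_\pm$ have limits as one or both fields decrease to zero.*

*(c) With $\lambda=\max\lambda_i$ and $\epsilon=\min\epsilon_i$,*

$$\ln\frac{d_+}{d_-}\ \ge\ \int_\lambda^\infty m(\mu,\epsilon)^2\,\frac{d\mu}{\mu}. \tag{10}$$

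*(d) For any $\lambda_2$ and any $\epsilon_2\neq0$, $d$ jumps as $\epsilon_1$ crosses zero if and only if $\lambda_1<\lambda_c$. In the limit $\epsilon_1,\epsilon_2\downarrow0$, we have $d_+>d_-$ if and only if both $\lambda_1,\lambda_2<\lambda_c$.*

*(e) There is $c'>0$ such that $-\ln d\big((\lambda_c,\epsilon),(\lambda_c,-\epsilon)\big)\ge c'\epsilon^{4/3}$ for small $\epsilon>0$.*

Thus $d$ is discontinuous at a diagonal point $(p,p)$ exactly when $p\in\mathcal C$. At the critical point it is continuous but not twice differentiable. At zero field, $d_+/d_-$ fails to be analytic along two half-lines that meet at the pinch point $(\lambda_c,\lambda_c)$. This proves the discontinuity found numerically in Ref. [4] and the bifurcation found in Ref. [5]. Equation (10) is sharp: for $J=0$ and $p_1=p_2$, both sides equal $\frac12\ln(1+\epsilon^2/\lambda^2)$.

*Proof of (a).* Let $\epsilon_1,\epsilon_2\ge0$ and $P_{ij}=\psi_{p_i}(+)\psi_{p_j}(+)/\langle\psi_{p_i}|\psi_{p_j}\rangle$. Then

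$$F=\sqrt{P_{11}P_{22}}\,/\,P_{12}. \tag{11}$$

The number $P_{ij}$ is the probability that all spins are $+1$ at time zero, in the path integral with $H(p_i)$ on the left and $H(p_j)$ on the right. By Griffiths' inequalities, it increases with the fields and the spatial couplings. Hence $\ln P_{ij}\le0$ is superadditive over open boxes, and $N^{-1}\ln P_{ij}$ has a finite limit. Nonpositive fields follow by symmetry. Fields of strictly opposite signs are covered by Theorem 1.

*Proof of (b).* The limit of $N^{-1}\ln P_{ij}$ is monotone in the fields, so $d_+$ has the stated one-sided limits. Those of $d_-$ follow from the monotonicity of $d_+/d_-$ shown below.

For analyticity, let $\operatorname{Re}\epsilon_i>0$ and $h_i(s)=K^{(i)}_T(s,+)/K^{(i)}_T(+,+)$. Apply the Lee–Yang theorem [16] to the Trotter approximants, and Hurwitz's theorem to their limit. This shows that $K^{(i)}_T(+,+)$ and $G_{ij}=\sum_sh_i(s)h_j(s)$ do not vanish. It also shows that

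$$\sum_sh_i(s)\prod_{x:\,s_x=-1}\zeta_x\neq0\quad\text{when all }|\zeta_x|<1 .$$

Set $\zeta_x=\zeta$ on the minus sites of a given $s$, and $\zeta_x=0$ elsewhere. The result has constant term $1$, top coefficient $h_i(s)$, and no roots in the open unit disc. Hence $|h_i(s)|\le1$.

The analytic functions $N^{-1}\ln G_{ij}$ therefore have real part at most $\ln2$, and they lie in $[0,\ln2]$ for real fields. They form a normal family. For real fields they converge to $-\lim N^{-1}\ln P_{ij}$ as $T\to\infty$ and then $L\to\infty$. Vitali's theorem and Eq. (11) give the claim.

*Proof of (c).* We adapt the surface tension argument of Lebowitz and Pfister [11] to two different Hamiltonians joined in imaginary time.

On the torus, discretize $Z_{12}$ using the factors $\prod_x(1+a\lambda_i\sigma^x_x)$ and $e^{-aV}$. This gives an Ising ferromagnet $A$ with both end layers frozen to $+$. Its temporal couplings are $-\frac12\ln(a\lambda_i)$. Let $B$ be obtained by reversing the field $\epsilon_2$ and the right end layer. As $a\to0$ and then $T\to\infty$, the ratio $Z_A/Z_B$ tends to $F_+/F_-$, the finite-size version of $(d_+/d_-)^N$.

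The couplings and fields of $B$ are bounded in modulus by those of $A$. In this situation $Z_A\ge Z_B$, and the inequalities of Ginibre and Lebowitz [17] state that $\langle s_i\rangle_A\ge|\langle s_i\rangle_B|$ and

$$\langle s_is_j\rangle_A-\langle s_is_j\rangle_B\ge\big|\langle s_i\rangle_A\langle s_j\rangle_B-\langle s_i\rangle_B\langle s_j\rangle_A\big| .$$

The first inequality shows that $Z_A/Z_B$ increases with $\epsilon_1$ and $\epsilon_2$, which is the monotonicity used in (b).

Now replace both $\lambda_i$ by $y\lambda_i$, with $1\le y\le Y$ and $a$ small. Let $m_k$ be the magnetization of $A$ in layer $k$, and $\rho_km_k$ that of $B$. The ratio $\rho_k$ runs from $1$ to $-1$. Summing the second inequality over all temporal bonds gives

$$-y\,\partial_y\ln\frac{Z_A}{Z_B}\ge\frac N2\sum_km_km_{k+1}|\rho_{k+1}-\rho_k|\ge N\min_km_k^2 .$$

We integrate over $y$, use $Z_A\ge Z_B$ at $y=Y$, and let $a\to0$ and $T\to\infty$. The result is

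$$\frac1N\ln\frac{F_+}{F_-}\ge\int_1^Y\underline m(y)^2\,\frac{dy}y, \tag{12}$$

for any lower bound $\underline m(y)\geq0$ on the continuous-time magnetization of $A$ that is valid at all times and all large $T$.

By Griffiths' inequalities, that magnetization decreases if we raise both transverse fields to $y\lambda$, lower both parallel fields to $\epsilon$, and send the frozen ends to infinity. We may thus take $\underline m=m_\Lambda(y\lambda,\epsilon)$. Letting $L\to\infty$ and then $Y\to\infty$ proves Eq. (10).

*Proof of (d).* By symmetry take $\epsilon_2>0$. The values of $d$ at $\pm\epsilon_1$ are then $d_\pm$. If $\lambda_1\ge\lambda_c$, Theorem 1(b) excludes a jump.

If $\lambda_1<\lambda_c$, choose $Y>1$ with $Y\lambda_1<\lambda_c$. Delete all spatial bonds in the right half of $A$, which lowers every magnetization. Each right-hand spin keeps a magnetization of at least some $c_2>0$, because it feels the field $\epsilon_2$. The right half acts on each left-hand spin as a field at time zero of strength at least some $h>0$. Both $c_2$ and $h$ are independent of $\epsilon_1$, $L$ and $T\ge1$.

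Suppose first that this boundary field has strength $\gamma$. By (ii), the function $e^{\gamma M}/\psi_{(y\lambda_1,\epsilon_1)}$ is increasing. By FKG, the magnetization on the left is then at least its value with boundary weight $\psi_{(y\lambda_1,\epsilon_1)}$, which is at least $m_\Lambda(y\lambda_1,\epsilon_1)$. By GHS, the magnetization is concave in the boundary field. Passing to strength $h$ therefore costs at most a factor $\min(1,h/\gamma)$.

Equation (12) now gives

$$\ln(d_+/d_-)\ge\min(c_2,h/\gamma)^2\,m(Y\lambda_1,0)^2\ln Y>0,$$

uniformly as $\epsilon_1\downarrow0$. This is the jump.

At zero fields, Eq. (10) gives $d_+>d_-$ when both $\lambda_i<\lambda_c$. If, say, $\lambda_1\ge\lambda_c$, then $d_+/d_-=1$ at $\epsilon_1=0^+$ for every $\epsilon_2>0$. By monotonicity the same holds at $\epsilon_2=0^+$.

*Proof of (e).* The magnetization $m_\Lambda$ is homogeneous of degree zero in $(J,\lambda,\epsilon)$. Equation (9) then gives $-\lambda\partial_\lambda m_\Lambda\le m_\Lambda+2Dm_\Lambda^2/\epsilon$, that is,

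$$\partial_\lambda\frac1{\lambda m_\Lambda}\le\frac{2D}{\lambda^2\epsilon}.$$

Integrate from $\lambda_c$, let $L\to\infty$, and use $m(\lambda_c,\epsilon)\ge c\epsilon^{1/3}$. We find $m(\mu,\epsilon)\ge\mathrm{const}\cdot\epsilon^{1/3}$ for $\lambda_c\le\mu\le\lambda_c+\epsilon^{2/3}$. Insert this into Eq. (10) with $p_1=p_2$, where $d_+=1$. ∎

***Example: transitions that the fidelity does not see.*** The signature of a QPT in the fidelity is known to be weak at Kosterlitz–Thouless points [18]. We now show that it can be absent altogether.

**Theorem 3.** *In $D=3$ there are two families of translation-invariant, finite-range Hamiltonians, real analytic in $\theta\in(0,\pi/2]$, whose ground states are PEPS with*

$$d(\theta_1,\theta_2)=\cos(\theta_1-\theta_2). \tag{13}$$

*Both families are gapped near $\theta=\pi/2$, and in both the gap closes as $\theta$ is lowered. The first has a spin-flip symmetry that is unbroken for $\cos^2\theta<1/3$ and spontaneously broken for small $\theta$. The second is in the toric code phase near $\pi/2$. It has a string order parameter that vanishes for $\cos^2\theta<1/3$ and is positive for small $\theta$.*

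We use the known correspondence between stochastic automata and isometric PEPS, which has also been applied to Toom's rule [19]. The space-time free energy of such an automaton is trivial [20]. Our addition is to store a record of the noise, which makes the overlap at *different* parameters trivial as well.

Place two qubits, $s_x=\pm1$ and $r_x\in\{0,1\}$, on each site. Let $\mathrm{maj}_x$ be the majority of the three spins $s_{x-e_i}$, and set

$$\Psi_\theta(r,s)=\prod_xA_x,\qquad A_x=\cos\theta\;\delta_{r_x,0}\,\delta_{s_x,\mathrm{maj}_x}+\frac{\sin\theta}{\sqrt2}\,\delta_{r_x,1}.$$

This is a PEPS of bond dimension two. We put it on a torus, or on the box $\{1,\dots,L\}^3$ with the outside spins fixed to $+1$.

*The fidelity.* Whatever the value of $\mathrm{maj}_x$,

$$\sum_{r_x,s_x}A_x(\theta_1)A_x(\theta_2)=\cos(\theta_1-\theta_2).$$

On the box, summing over the sites in decreasing order of $x_1+x_2+x_3$ gives $F=\cos^N(\theta_1-\theta_2)$ exactly. On the torus, the sum over $r$ leaves one factor per site, lying between $\frac12\sin\theta_1\sin\theta_2$ and $1$. Replacing the spins read across the three seams by $+1$ changes $\ln F$ by $O(L^2)$. This proves Eq. (13).

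*The Hamiltonian.* For a set $X$ of sites, let $B_X$ consist of $X$ and the sites $x+e_i\in\Lambda$ with $x\in X$. The variables $v_X=(s_x,\,x\in X;\ r_y,\,y\in B_X)$ occur only in the factors $A_y$ with $y\in B_X$. For each value of the remaining variables, $\prod_{y\in B_X}A_y$ is a nonzero vector in $v_X$. Let $\Pi_X$ project onto the span of these vectors, and define

$$H(\theta)=\sum_xh_x,\qquad h_x=1-\Pi_{\{x\}} .$$

This Hamiltonian has finite range, is analytic in $\theta$, and is invariant under $s\to-s$ away from the fixed boundary.

We claim that $\Pi_X$ projects onto the common kernel of the $h_x$ with $x\in X$. Its range clearly lies in that kernel. Conversely, a vector in the kernel vanishes wherever some $A_y$ with $y\in B_X$ does. Elsewhere, its ratio to $\prod_{y\in B_X}A_y$ is unchanged when any one block $v_{\{x\}}$ is altered. Such moves connect all allowed values of $v_X$: first set the $r_y$ to $1$, then change the spins freely. The claim follows.

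Taking $X=\Lambda$ shows that $\Psi_\theta$ is the unique ground state. Taking $X=\{x,y\}$ shows that

$$\kappa(\theta)=\max_{x\ne y}\big\|\Pi_{\{x\}}\Pi_{\{y\}}-\Pi_{\{x,y\}}\big\|$$

tends to zero, uniformly in $L$, as $\theta\to\pi/2$, where the projectors commute. For overlapping terms we use $h_xh_y+h_yh_x\ge-\kappa(h_x+h_y)$ [21]. This gives $H^2\ge(1-C\kappa)H$, so the gap is uniformly positive near $\pi/2$.

*The transition.* On the box, $\Psi_\theta^2$ is the law of Toom's majority automaton started from $+$, with $x_1+x_2+x_3$ as time. Each spin is replaced by a fair coin with probability $\sin^2\theta$. For given records and coins, the spins decrease as the fixed faces recede, so a translation-invariant limit exists.

Toom's stability theorem [22] states that $\mathrm{Prob}(s_x=-1)$ tends to zero with the noise, uniformly in $x$ and $L$. For small $\theta$ we therefore have $\langle s_x\rangle\ge3/4$ and $\langle s_xs_y\rangle\ge1/2$.

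On the other hand, a backward path of $j$ sites with $r=0$ starts at $x$ with probability at most $(3\cos^2\theta)^j$. If no such path reaches the boundary, $s_x$ is an odd function of the coins at the ends of these paths. For $\cos^2\theta<1/3$, it follows that $\langle s_x\rangle=0$ in the limit and that $\langle s_xs_y\rangle$ decays exponentially.

Suppose that the gap on boxes stayed uniformly open from $\pi/2$ down to a small $\theta_0$. The spectral flow [23] would then map the symmetric product state at $\pi/2$ to the state at $\theta_0$ by an automorphism commuting with the spin flip. This contradicts $\langle s_x\rangle\ge3/4$, so the gap closes.

*The topological family.* We gauge the symmetry by replacing the spins with edge qubits $z_{xy}=s_xs_y$. The condition $s_x=\mathrm{maj}_x$ becomes the condition that the three incoming edges at $x$ have majority $+1$. Flipping $s_x$ becomes flipping the edges at $x$. For each plaquette we add the term $(1-\prod z)/2$, which commutes with all other terms.

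Every sector with flux has energy at least one. On the box, the flux-free sector is unitarily equivalent to the first model. On the torus, it splits into eight holonomy sectors. Each is the flip-even part of the first model with periodic or antiperiodic seams, and the arguments above apply unchanged.

There are thus eight ground states on the torus, and Eq. (13) holds in each sector. They are uniformly gapped near $\pi/2$, and at $\pi/2$ they are the three-dimensional toric code states with $r\equiv1$. On the box, the open string $\prod z$ from $x$ to $y$ has expectation $\langle s_xs_y\rangle$, and the gap closes with that of the first model. ∎

***Summary and outlook.*** For attractive transverse-field models, the fidelity per site exists wherever the energy density is differentiable in the parallel field. It is the limit of vertex models of finite bond dimension, with the error bound (3). For the quantum Ising model it determines the first order line and the critical point in every dimension. In general, however, an analytic fidelity surface does not rule out a symmetry-breaking or topological transition, even when the ground states are exact PEPS.

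Several questions remain open. On $\mathcal C$ itself, we have obtained the limit for open boundaries and the one-sided limits, but not the limit on the torus. At zero field, we have located the singularity of $d_+/d_-$, but have not proved that $d_+$ alone is singular at $\lambda_c$ for $D\ge2$. Theorem 3 makes no claim about a gap at small $\theta$. It would be interesting to know whether a transition with a gap on both sides can also be invisible.

---

[1] S. Sachdev, *Quantum Phase Transitions* (Cambridge University Press, 1999).

[2] P. Zanardi and N. Paunković, Phys. Rev. E **74**, 031123 (2006).

[3] H.-Q. Zhou and J. P. Barjaktarevič, cond-mat/0701608.

[4] H.-Q. Zhou, R. Orús, and G. Vidal, Phys. Rev. Lett. **100**, 080601 (2008), arXiv:0709.4596.

[5] J.-H. Zhao *et al.*, arXiv:0902.1669; S.-H. Li *et al.*, arXiv:1105.3008.

[6] M. Cozzini, R. Ionicioiu, and P. Zanardi, cond-mat/0611727; M. M. Rams and B. Damski, arXiv:1104.4104.

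[7] J.-H. Zhao and H.-Q. Zhou, arXiv:0803.0814; S. Yang *et al.*, arXiv:0803.1292; D. F. Abasto, A. Hamma, and P. Zanardi, arXiv:0803.2243.

[8] L. Campos Venuti, H. Saleur, and P. Zanardi, Phys. Rev. B **79**, 092405 (2009); M. A. Rajabpour, arXiv:2612.05339.

[9] M. E. Fisher and G. Caginalp, Commun. Math. Phys. **56**, 11 (1977); J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **109**, 493 (1987). The use of Griffiths' inequalities in Theorem 2(a) follows this tradition.

[10] J. Bricmont, J. L. Lebowitz, and C.-E. Pfister, Ann. N.Y. Acad. Sci. **337**, 214 (1980).

[11] J. L. Lebowitz and C.-E. Pfister, Phys. Rev. Lett. **46**, 1031 (1981).

[12] R. Holley, Commun. Math. Phys. **36**, 227 (1974); S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[13] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957). For a use of the projective metric in quantum spin chains, see H. Fawzi, O. Fawzi, and S. O. Scalet, arXiv:2209.14989.

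[14] J. E. Björnberg and G. R. Grimmett, J. Stat. Phys. **136**, 231 (2009); see also N. Crawford and D. Ioffe, Commun. Math. Phys. **296**, 447 (2010).

[15] For $D=1$: P. Pfeuty, Ann. Phys. **57**, 79 (1970). For $D\ge2$: J. E. Björnberg, Commun. Math. Phys. **337**, 879 (2015).

[16] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952). The partition function of an Ising ferromagnet is nonzero when all fields have positive real part.

[17] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).

[18] W.-L. You, Y.-W. Li, and S.-J. Gu, Phys. Rev. E **76**, 022101 (2007).

[19] Y.-J. Liu, K. Shtengel, and F. Pollmann, arXiv:2312.05079; J. Boesl, F. Pollmann, and M. Knap, arXiv:2605.26219; K. Gattinger *et al.*, arXiv:2609.13383.

[20] J. L. Lebowitz, C. Maes, and E. R. Speer, J. Stat. Phys. **59**, 117 (1990).

[21] M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).

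[22] A. L. Toom, in *Multicomponent Random Systems*, edited by R. L. Dobrushin and Ya. G. Sinai (Dekker, 1980), p. 549.

[23] S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012).
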